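\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cancel}
\usepackage{mathrsfs}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn-thm}[thm]{Definition-Theorem}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rmks}[thm]{Remarks}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\fra}[1]{\mathfrak{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\scr}[1]{\mathscr{#1}}
\newcommand{\Cl}{\mathit{Cliff}}
\newcommand{\SC}{\mathscr{SC}}
\newcommand{\Dirac}{\cancel{\partial}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\End}{{\rm End}}
\newcommand{\fin}{{\rm fin}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hc}{\widehat{c}}

\begin{document}
\title{A Gaussian proof of the index theorem for proper $LT$-spaces}
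\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $LT$ be the loop group of the circle. Takata attached three $LT$-equivariant Kasparov modules to a proper $LT$-space, and proved that the index element is a Kasparov product of the Clifford symbol element and the Dirac element. We give a short proof of this theorem, for the same modules and under the same hypotheses. The Higson-Kasparov-Trout algebra is realized by functions on a Hilbert space which carries a Gaussian measure. The analysis then comes down to one anticommutator, which is a constant bounded operator.
\end{abstract}

\tableofcontents

\section{Introduction}

The Atiyah-Singer theorem recovers the index of an elliptic operator from its symbol \cite{AS}. Kasparov's version for proper cocompact actions recovers the whole $K$-homology class: for a Dirac operator $D$ on a finite-dimensional manifold $M$, one has $[D]=[\sigma_D^{Cl}]\otimes[d_M]$, where $[\sigma_D^{Cl}]$ is the Clifford symbol element and $[d_M]$ is the Dirac element \cite{Kas}. Takata \cite{T1} posed the following problem for the loop group $LT=C^\infty(S^1,T)$ of the circle group $T$. The terminology is recalled in Section \ref{sec problem}.

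\begin{prob}\label{problem}
Let $\ca{M}$ be an even-dimensional $Spin^c$ proper $LT$-space, and let $\ca{L}$ be a $\tau$-twisted $LT$-equivariant line bundle on it. Establish Kasparov's equality for the Dirac operator with coefficients in $\ca{L}$.
\end{prob}

Since $\ca{M}$ is not locally compact, its function algebra is replaced by the Higson-Kasparov-Trout (HKT) algebra $\SC(\ca{M})$ \cite{HKT}, and $\bb{C}$ is replaced by the graded algebra $\scr{S}=C_0(\bb{R})$. The answer is the main theorem of \cite{T1}.

\begin{thm}[Takata]\label{intro thm}
In the situation of Problem \ref{problem}, there are three unbounded $LT$-equivariant Kasparov modules:
\begin{itemize}
\item the index element $[\widetilde{\ca{D}}]$, a $\tau$-twisted $(\SC(\ca{M}),\scr{S})$-module;
\item the Clifford symbol element $[\widetilde{\sigma_{\ca{D}}^{Cl}}]$, a $\tau$-twisted $(\SC(\ca{M}),\SC(\ca{M}))$-module;
\item the Dirac element $[\widetilde{d_{\ca{M}}}]$, an untwisted $(\SC(\ca{M}),\scr{S})$-module.
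\end{itemize}
The first is a Kasparov product of the second and the third. In symbols,
$$[\widetilde{\ca{D}}]=[\widetilde{\sigma_{\ca{D}}^{Cl}}]\otimes_{\SC(\ca{M})}[\widetilde{d_{\ca{M}}}].$$
\end{thm}

We reprove this theorem in Definition-Theorems \ref{index and Dirac} and \ref{symbol} and Theorem \ref{main}. As in \cite{T1}, it is a statement about modules rather than homotopy classes. The separate result of \cite{T1} on assembly maps is not treated here.

The difficulty is to show that the three modules exist. In \cite{T1}, the algebra and the Hilbert space are both inductive limits, and the algebra does not preserve the finite energy vectors on which the Dirac operator $\Dirac$ is defined. The group actions, the self-adjointness of the Clifford element $C$, and the covariance of the representation each require an approximation argument. The commutators with $\Dirac$ are then estimated for $e^{-C^2}$ and $Ce^{-C^2}$, with the help of infinite products of cut-off projections. Three observations replace this work.

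\begin{enumerate}
\item The Clifford element is a Lipschitz function on a Hilbert space $V$, and $V$ has full Gaussian measure. So elements of the algebra and vectors of the Hilbert space are both functions on $V$. The algebra acts by multiplication and the group acts by translation. No self-adjointness proof for $C$ is needed.
\item The potential of $\Dirac$ is pointwise orthogonal to $C$, which makes $[\Dirac,C]$ a constant bounded operator. The commutator with a {\it resolvent} is then given by an algebraic identity.
\item The symbol module is a corner of the algebra attached to $\ca{L}\oplus\bb{C}$. The product formula therefore follows from the existence of the Dirac module for this bundle.
\end{enumerate}

Let us say what is borrowed. The modules, the weights and the actions are Takata's, and his operator descends from those of Higson-Kasparov \cite{HK} and Freed-Hopkins-Teleman \cite{FHT}. He later rebuilt the index element over the $C^*$-algebra of a Hilbert manifold \cite{T2}; that paper keeps the representation-theoretic $L^2$-space and expressly leaves Wiener measure aside. Operators of the form $d+d^*$ on Gaussian spaces were studied by Shigekawa \cite{Shi} and Arai \cite{Ara}. The description of HKT-type algebras by Clifford-valued functions is in the spirit of Gong-Wu-Yu \cite{GWY}. The cancellation in the second observation is an instance of Witten's computation for a Killing vector field \cite{Wit}, and the matrix form of the connection condition comes from \cite{CS,Kuc}. Our contribution is to combine these ideas into a short proof. The proof uses no result of \cite{T1,T2}.

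Section \ref{sec finite} recalls the definitions and the finite-dimensional facts, and Section \ref{sec problem} fixes the setting. Section \ref{sec HKT} describes the HKT algebra by functions. Section \ref{sec modules} proves the theorem, and ends by identifying our modules with the original ones.

\begin{rmks}
$(1)$ Tensor products and commutators are graded. The grading of $\scr{S}$ is $f(t)\mapsto f(-t)$, and $X$ is its unbounded multiplier $(Xf)(t)=tf(t)$.

$(2)$ $\Cl_+$ is the complex Clifford algebra with $v^2=|v|^2$ and $v^*=v$. We write $\bb{B}(H)$ for the bounded operators on $H$.

$(3)$ Comparisons with \cite{T1} refer to the arXiv version.
\end{rmks}

\section{Kasparov modules and the finite-dimensional case}\label{sec finite}

\subsection{Equivariance and products}

Let $A$ and $B$ be separable graded $C^*$-algebras. Let $E$ be a countably generated graded Hilbert $B$-module with a left $A$-action, and let $D$ be an odd regular self-adjoint operator on $E$. Call an adjointable operator {\bf Lipschitz} if its even and odd parts preserve $\dom(D)$ and have bounded commutators with $D$. The Lipschitz operators form an algebra.

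\begin{dfn}\label{dfn module}
The pair $(E,D)$ is an {\bf unbounded Kasparov $(A,B)$-module} if the Lipschitz elements are dense in $A$ and $a(1+D^2)^{-1}$ is compact for all $a\in A$.

Suppose that a topological group $G$ acts continuously and compatibly on $A$, $B$ and $E$. The module is {\bf $G$-equivariant} if $G$ preserves $\dom(D)$ and $b_g:=D-gDg^{-1}$ has the following properties.
\begin{itemize}
\item[(E1)] $b_g$ is bounded and norm-continuous in $g$.
\item[(E2)] For each $g$, the operator $[D,b_g]D(1+\lambda+D^2)^{-1}$ is bounded, uniformly in $\lambda\geq0$.
\end{itemize}
For a $U(1)$-central extension $G^\tau$, a {\bf $\tau$-twisted} module is a $G^\tau$-equivariant one on which each $z\in U(1)$ acts as the scalar $z$.
\end{dfn}

We will verify (E2) only because it belongs to the definition in \cite{T1}. Put $\fra{b}(s):=s(1+s^2)^{-1/2}$.

\begin{fact}[\cite{BJ}]\label{BJ}
$(1)$ If $(E,D)$ is an unbounded Kasparov module, then $(E,\fra{b}(D))$ is a bounded one. In particular, $[\fra{b}(D),a]$ is compact for all $a\in A$.

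$(2)$ If $(E_i,D_i)$ are unbounded Kasparov $(A_i,B_i)$-modules, then $(E_1\otimes E_2,D_1\otimes1+1\otimes D_2)$ is an unbounded Kasparov $(A_1\otimes A_2,B_1\otimes B_2)$-module. The domain of the sum is the intersection of the two domains, and its square is $D_1^2\otimes1+1\otimes D_2^2$.
\end{fact}

The next lemma is standard. It shows that the bounded transform preserves equivariance, whether or not $G$ is locally compact.

\begin{lem}
If $(E,D)$ is $G$-equivariant and $F=\fra{b}(D)$, then for all $a\in A$ the operator $a(F-gFg^{-1})$ is compact and $g\mapsto gaFg^{-1}$ is norm-continuous.
\end{lem}
\begin{proof}
Put $\nu=\sqrt{1+s^2}$. On $\dom(D)$ we have $\fra{b}(D)=\frac1\pi\sum_\pm\int_0^\infty(D\pm i\nu)^{-1}ds$. For a bounded self-adjoint perturbation $D'$ of $D$, this gives
$$\fra{b}(D)-\fra{b}(D')=\frac1\pi\sum_\pm\int_0^\infty(D\pm i\nu)^{-1}(D'-D)(D'\pm i\nu)^{-1}ds.$$
The integral converges in norm, and the result has norm at most $\|D-D'\|$. The integrand becomes compact after left multiplication by $a$. Apply this to the conjugates of $D$ and use (E1).
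\end{proof}

We need products only when the first operator is zero. The positivity condition of \cite{CS} is then empty, and the definition reads as follows.

\begin{dfn}\label{dfn product}
Let $(E_1,0)$ and $(E_2,D_2)$ be equivariant Kasparov $(A,A')$- and $(A',B)$-modules, possibly twisted. For $e\in E_1$, put $T_e\xi:=e\otimes\xi$. An equivariant Kasparov module $(E_1\otimes_{A'}E_2,D)$, with the diagonal action, is a {\bf Kasparov product} of them if
$$\fra{b}(D)T_e-(-1)^{\deg e}T_e\fra{b}(D_2)$$
is compact for every homogeneous $e$. (The condition on $T_e^*$ follows by taking adjoints.)
\end{dfn}

\subsection{Dirac operators with coefficients}\label{subsec finite}

Let $\tM$ be a complete Riemannian manifold of finite dimension, and let $E$ be a Hermitian vector bundle on it with a metric connection. Put
$$W_E:=E\otimes\Cl_+(T^*\tM),\qquad Cl_\tau(\tM;E):=C_0\bigl(\tM,\End(E)\otimes\Cl_+(T^*\tM)\bigr).$$
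This algebra acts on $L^2(\tM,W_E)$ by left multiplication. For a line bundle $E$ it equals $Cl_\tau(\tM):=Cl_\tau(\tM;\bb{C})$. With $\rho(v)w:=(-1)^{\deg w}wv$, a local orthonormal frame $\{v_k\}$ and the Levi-Civita connection, define
$$D_E:=\sum_k\rho(v_k)\nabla_{v_k}.$$

\begin{lem}\label{finite}
$(L^2(\tM,W_E),D_E)$ is an unbounded Kasparov $(Cl_\tau(\tM;E),\bb{C})$-module.
\end{lem}
\begin{proof}
A symmetric Dirac-type operator on a complete manifold is essentially self-adjoint and has locally compact resolvent \cite[Chapter 10]{HR}. Left multiplication commutes with $\rho$ in the graded sense. Hence $[D_E,a]=\sum_k\rho(v_k)\nabla_{v_k}a$ is bounded for smooth compactly supported $a$.
\end{proof}

The case $E=\bb{C}$ is Kasparov's Dirac element. If $\tM$ is even-dimensional with Spinor bundle $S$, then $W_E\cong E\otimes S^*\otimes S$, and $D_E$ is the $Spin^c$ Dirac operator with coefficients in $E$, transported along the Morita equivalence between $C_0(\tM)$ and $Cl_\tau(\tM)$. One may add to $D_E$ a bounded odd self-adjoint bundle endomorphism, invariant under the group in question. Nothing below changes.

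\section{Proper $LT$-spaces}\label{sec problem}

We recall the setting of \cite{T1}. Write $LT=\Gamma\times U$. Here $\Gamma\cong T\times\bb{Z}$ is generated by the constant loops and the homomorphisms $S^1\to T$, and $U$ consists of the loops $\exp f$ with $\int f=0$. We regard $U$ as the vector space of these $f$.

The extension $\tau$ is admissible and positive definite. What we use is that $LT^\tau$ is the product of $\Gamma^\tau$ and $U^\tau$ with the two copies of $U(1)$ identified \cite[Proposition 2.27]{FHT}, and that $U^\tau=U\times U(1)$ has the multiplication
$$(g,z)(g',z')=\bigl(g+g',zz'e^{\frac i2\omega(g,g')}\bigr),\qquad\omega(g,g')=\int_{S^1}\Bigl(g\Bigm|\frac{dg'}{d\theta}\Bigr)_{\fra{t}}d\theta,$$
for an inner product on the Lie algebra $\fra{t}$ of $T$.

\begin{dfn}
A {\bf proper $LT$-space} is an $LT$-manifold $\ca{M}$ with a smooth proper equivariant map to $L\fra{t}^*=\Omega^1(S^1,\fra{t})$, on which $LT$ acts by gauge transformations. It is called even-dimensional and $Spin^c$ if the preimage $\tM$ of the constant forms $\fra{t}$ is an even-dimensional $\Gamma$-equivariantly $Spin^c$ manifold.
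\end{dfn}

The group $U$ acts freely on $L\fra{t}^*$, and each orbit meets $\fra{t}$ once. Hence $\ca{M}\cong\tM\times U$, and $\ca{L}$ is the exterior product of $\ca{L}_0:=\ca{L}|_{\tM}$ and $U^\tau\times_{U(1)}\bb{C}$. The action of $\Gamma$ on $\fra{t}$ is proper and cocompact, hence so is its action on $\tM$. Choose an invariant Riemannian metric on $\tM$, which is then complete, and an invariant metric connection on $\ca{L}_0$. The operators $D_{\bb{C}}$ and $D_{\ca{L}_0}$ commute with $\Gamma$ and $\Gamma^\tau$, respectively.

The function algebra of $\ca{M}$ is by definition
$$\SC(\ca{M}):=Cl_\tau(\tM)\otimes\SC(U),$$
where $\SC(U)$ is the algebra of the next section.

\section{The HKT algebra as an algebra of functions}\label{sec HKT}

\subsection{Coordinates on $U$}

In the basis $e_{2k-1}=\cos k\theta/\sqrt{k\pi}$, $e_{2k}=\sin k\theta/\sqrt{k\pi}$, the group $U$ is the space of rapidly decreasing real sequences. Let $\langle\ ,\ \rangle$ and $|\cdot|$ be the $\ell^2$ pairing and norm. Put $k_j:=\lceil j/2\rceil$ and
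$$\kappa e_j:=k_je_j,\qquad Je_{2k-1}:=e_{2k},\qquad Je_{2k}:=-e_{2k-1},\qquad\|x\|_s:=|\kappa^sx|.$$
The norms $\|\cdot\|_s$ define the topology of $U$, and $\omega(g,x)=\langle Jg,x\rangle$. Let $P_N$ be the projection onto $U_N:={\rm span}(e_1,\dots,e_{2N})$. The union $U_\fin$ of the $U_N$ is dense in $U$.

Fix any $l>3/2$, as in \cite{T1}, and consider the Hilbert space
$$V:=\{x\in\bb{R}^{\bb{N}}\mid\|x\|_{-l}<\infty\}.$$
For $g\in U$ and $x\in V$, we have $|\omega(g,x)|\leq\|g\|_l\|x\|_{-l}$.

Let $\Lambda$ be the Hilbert exterior algebra of $\ell^2\otimes\bb{C}$, with grading operator $\epsilon$. Let $\psi_j^*=e_j\wedge$ and let $\psi_j$ be its adjoint. The formulas
$$c(e_j):=\psi_j^*-\psi_j,\qquad\hc(Je_j):=\psi_j^*+\psi_j$$
extend linearly to $\ell^2$. Then $c(v)$ is skew-adjoint, $\hc(v)$ is self-adjoint, and
$$c(v)^2=-|v|^2,\qquad\hc(v)^2=|v|^2,\qquad[c(v),\hc(w)]=0.$$
The algebra $\Cl_+(U_N)$ is simple, so we may identify it with its image under $\hc$.

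\subsection{The algebra $\SC(U)$}

For $0\leq N\leq K\leq\infty$, $t\in\bb{R}$ and $x\in V$, define bounded self-adjoint operators on $\Lambda$ by
$$C_N^K(x):=\hc\bigl(\kappa^{-l}(P_K-P_N)x\bigr),\qquad Z_N^K(t,x):=t\epsilon+C_N^K(x),\qquad Z_N:=Z_N^\infty,$$
where $P_\infty=1$. The square of $Z_N^K(t,x)$ is the scalar $t^2+\|(P_K-P_N)x\|_{-l}^2$.

\begin{dfn}[\cite{HKT,T1}]
The {\bf HKT algebra} $\SC(U)$ is the inductive limit of the algebras $\SC(U_N):=\scr{S}\otimes C_0(U_N,\Cl_+(U_N))$ under the maps
$$\beta_{N,K}(f\otimes h):=f(X\otimes1+1\otimes C_N^K)\cdot(1\otimes h\circ P_N).$$
\end{dfn}

Let $\ca{B}$ be the $C^*$-algebra of bounded norm-continuous functions $\bb{R}\times V\to\bb{B}(\Lambda)$, graded by $a(t,x)\mapsto\epsilon a(-t,x)\epsilon$.

\begin{pro}\label{functions}
The formula $\Phi_N(f\otimes h)(t,x):=f(Z_N(t,x))h(P_Nx)$ defines injective graded $*$-homomorphisms $\Phi_N:\SC(U_N)\to\ca{B}$, and $\Phi_K\circ\beta_{N,K}=\Phi_N$.
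\end{pro}
\begin{proof}
The function $Z_N$ is odd and anticommutes with $\hc(U_N)$, so $\Phi_N$ is a graded $*$-homomorphism.

It suffices to check compatibility for $f(s)=e^{-s^2}$ and $f(s)=se^{-s^2}$, which generate $\scr{S}$. Write $C=C_N^K$. In each of the sums $X+C$ and $Z_N=Z_K+C$, the two terms anticommute. Hence both maps send $f\otimes h$ to $e^{-Z_K^2}e^{-C^2}h$ in the first case, and to $(Z_K+C)e^{-Z_K^2}e^{-C^2}h$ in the second.

For injectivity, view $a\in\SC(U_N)$ as a function on $\bb{R}\times U_N$, and split it as $a_0+a_1$ with $a_0$ even and $a_1$ odd in $t$. For $x\in U_N$ we have $Z_N(t,x)=t\epsilon$, so $\Phi_N(a)(\pm t,x)=a_0(t,x)\pm\epsilon a_1(t,x)$. These values determine $a$.
\end{proof}

From now on, $\SC(U)$ is the closure in $\ca{B}$ of the union of the images of the $\Phi_N$. The functions $(s\pm i)^{-1}$ generate $\scr{S}$, so $\SC(U)$ is generated as a Banach algebra by the elements
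\begin{equation}\label{generators}
r_N^\pm h,\qquad r_N^\pm:=(Z_N\pm i)^{-1},\quad h\in C_c^\infty(U_N,\Cl_+(U_N)).
\end{equation}
By the resolvent identity, $r_N^\pm h$ is a Lipschitz continuous function on $\bb{R}\times V$. Its norm is $O((1+t^2+\|x\|_{-l}^2)^{-1/2})$. Passing to sums, products and uniform limits, we obtain:
\begin{equation}\label{decay}
\text{every $a\in\SC(U)$ is uniformly continuous and tends to $0$ as $|t|+\|x\|_{-l}\to\infty$.}
\end{equation}

\subsection{Translations and the Gaussian representation}

For $g\in U$, put
$$(\alpha_ga)(t,x):=a(t,x-g),\qquad u_g(x):=e^{\frac i2\omega(g,x)}.$$
The function $u_g$ is a central unitary of $\ca{B}$, and
\begin{equation}\label{cocycle}
u_g\,\alpha_g(u_{g'})=e^{\frac i2\omega(g,g')}u_{g+g'}.
\end{equation}

\begin{pro}\label{actions}
For $a\in\SC(U)$, the maps $g\mapsto\alpha_ga$ and $g\mapsto u_ga$ are continuous from $U$ to $\SC(U)$.
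\end{pro}
\begin{proof}
Both are continuous as maps into $\ca{B}$, by (\ref{decay}) and the bound
$$|u_g(x)-u_{g'}(x)|\leq\min(2,\|g-g'\|_l\|x\|_{-l}).$$
If $g\in U_N$, both operations change only the factor $h$ in $f(Z_N)h$. So they preserve $\SC(U)$ for $g\in U_\fin$, and by continuity for all $g\in U$.
\end{proof}

Let $\mu$ be the product of standard Gaussian measures on $\bb{R}^{\bb{N}}$. Since $\int\|x\|_{-l}^2d\mu=2\sum_kk^{-2l}<\infty$, the space $V$ has full measure. Define
$$\ca{H}:=L^2(V,\mu;\Lambda),\qquad\ca{E}:=\ca{H}\otimes\scr{S}=C_0(\bb{R},\ca{H}).$$
By (\ref{decay}), pointwise multiplication maps $\SC(U)$ into $C_0(\bb{R},\bb{B}(\ca{H}))$, so $\SC(U)$ acts on the Hilbert $\scr{S}$-module $\ca{E}$. This action is nondegenerate, because the scalar functions $(1+Z_0^2/n)^{-1}\in\SC(U)$ increase pointwise to $1$. An operator on $\ca{H}$ will also be regarded as an operator on $\ca{E}$, constant in $t$.

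We use two classical facts about $\mu$ \cite{Bog}. The translate of $\mu$ by $g\in U$ has density $e^{\langle g,x\rangle-|g|^2/2}$ (the Cameron-Martin formula). The Hermite polynomials, and also the functions $e^{\langle g,x\rangle}$ with $g\in U_\fin$, span dense subspaces of $L^2(\mu)$. Define
$$(A_g\xi)(x):=e^{\langle g,x\rangle/2-|g|^2/4}\xi(x-g),\qquad L_g:=u_gA_g.$$

\begin{lem}\label{unitaries}
$A$ is a strongly continuous unitary representation of $U$ on $\ca{H}$, and $L$ is a strongly continuous $\tau$-twisted one. For $a\in\SC(U)$, we have $A_gaA_g^{-1}=L_gaL_g^{-1}=\alpha_ga$.
\end{lem}
\begin{proof}
Unitarity is the Cameron-Martin formula. The group laws and the last identity follow by substitution and (\ref{cocycle}). The functions $A_g1$ are total in $L^2(\mu)$ and have inner products $(A_g1|A_{g'}1)=e^{-|g-g'|^2/8}$, so $A$ is strongly continuous. The map $g\mapsto u_g$ is strongly continuous by dominated convergence.
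\end{proof}

\section{The three modules and their product}\label{sec modules}

\subsection{The Dirac operator on $U$}

Let $\ca{F}\subseteq\ca{H}$ be the union over $N$ of the spaces of smooth functions of $x_1,\dots,x_{2N}$, with values in the exterior algebra of $U_N$, all of whose derivatives grow at most exponentially. Put $\partial_j:=\partial/\partial x_j$ and $\nabla_j:=\partial_j-x_j/2$. On $\ca{F}$, define
\begin{equation}\label{Dirac}
\Dirac:=\sum_j\sqrt{k_j}\Bigl(c(e_j)\nabla_j+\frac{x_j}{2}\hc(Je_j)\Bigr)
=\sum_j\sqrt{k_j}\bigl(\psi_j^*\partial_j+\psi_j\partial_j^*\bigr),
\end{equation}
where $\partial_j^*=x_j-\partial_j$ is the formal adjoint of $\partial_j$ for $\mu$. On each vector of $\ca{F}$, only finitely many terms are nonzero. The operator $\Dirac$ is odd and symmetric, and it preserves $\ca{F}$. For a scalar function $\varphi\in\ca{F}$ and $v\in U_\fin$, the first expression gives
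\begin{equation}\label{Leibniz}
[\Dirac,\varphi]=\sum_j\sqrt{k_j}\,(\partial_j\varphi)\,c(e_j),\qquad[\Dirac,\hc(v)]=\langle\kappa^{1/2}Jx,v\rangle.
\end{equation}

\begin{lem}\label{spectrum}
$\Dirac$ is essentially self-adjoint, and its closure, again written $\Dirac$, has compact resolvent. For $v\in U$, the operators $c(v)$ and $\hc(v)$ are bounded on $\dom(\Dirac)$ in the graph norm.
\end{lem}
\begin{proof}
The second expression in (\ref{Dirac}) gives $\Dirac^2=\sum_jk_j(\partial_j^*\partial_j+\psi_j^*\psi_j)$. This is diagonal in the basis of products of Hermite polynomials and exterior monomials. Its eigenvalues are nonnegative integers, of finite multiplicity because $k_j\to\infty$. So $\ca{H}$ is the orthogonal sum of finite-dimensional $\Dirac$-invariant subspaces of $\ca{F}$, on which $\Dirac^2=0,1,2,\dots$. This proves the first claim.

The operators $\psi_j$ and $\psi_j^*$ shift the eigenvalue of $\Dirac^2$ by $\mp k_j$, so their norms on $\dom(\Dirac)$ are at most $\sqrt{1+k_j}$. The second claim follows since $\sum_j|v_j|\sqrt{1+k_j}<\infty$.
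\end{proof}

Every remaining domain question is settled by the following remark.

\begin{lem}\label{limit}
Let $T_n\to T$, $T_n'\to T'$ and $B_n\to B$ be strongly convergent sequences in $\bb{B}(\ca{H})$. Suppose that $T_n\ca{F}\subseteq\ca{F}$ and $\Dirac T_n=T_n'\Dirac+B_n$ on $\ca{F}$. Then $T$ preserves $\dom(\Dirac)$, and $\Dirac T=T'\Dirac+B$ there.
\end{lem}
\begin{proof}
For $\xi\in\ca{F}$, let $n\to\infty$ and use that $\Dirac$ is closed. Then use that $\ca{F}$ is a core.
\end{proof}

The next proposition is the heart of the proof.

\begin{pro}\label{key}
$(\ca{E},\Dirac)$ is an unbounded Kasparov $(\SC(U),\scr{S})$-module.
\end{pro}
\begin{proof}
On $\ca{E}$, the operator $\Dirac$ is regular and self-adjoint with domain $C_0(\bb{R},\dom(\Dirac))$. For $a\in\SC(U)$, the function $t\mapsto a(t,\cdot)(1+\Dirac^2)^{-1}$ is norm-continuous, vanishes at infinity and has compact values. It is therefore a compact operator on $\ca{E}$. It remains to show that both factors in (\ref{generators}) are Lipschitz.

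The function $h$ is a finite sum of terms $\varphi\,\hc(v_1)\cdots\hc(v_m)$ with $\varphi\in C_c^\infty(U_N)$ and $v_i\in U_N$. By (\ref{Leibniz}), $[\Dirac,h]$ is multiplication by a compactly supported continuous function on $U_N$. So $h$ is Lipschitz, by Lemma \ref{limit} with constant sequences.

For $r_N^\pm$, fix $t$ and let $K<\infty$. Since $\Dirac$ anticommutes with $\epsilon$, (\ref{Leibniz}) gives on $\ca{F}$
$$[\Dirac,Z_N^K]=\sum_{2N<j\leq2K}k_j^{1/2-l}\bigl(c(e_j)\hc(e_j)+x_j(Jx)_j\bigr).$$
The terms $x_j(Jx)_j$ for $j=2k-1$ and $j=2k$ cancel. Hence
\begin{equation}\label{anticommutator}
\Dirac Z_N^K+Z_N^K\Dirac=B_N^K:=\sum_{2N<j\leq2K}k_j^{1/2-l}c(e_j)\hc(e_j).
\end{equation}
As $l>3/2$, the operators $B_N^K$ converge in norm to a bounded operator $B_N$ when $K\to\infty$.

The resolvents $R_K^\pm:=(Z_N^K\pm i)^{-1}=(Z_N^K\mp i)/(1+(Z_N^K)^2)$ preserve $\ca{F}$. Write the left side of (\ref{anticommutator}) as $\Dirac(Z_N^K\pm i)+(Z_N^K\mp i)\Dirac$, and multiply by $R_K^\mp$ on the left and by $R_K^\pm$ on the right. We get
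$$\Dirac R_K^\pm+R_K^\mp\Dirac=R_K^\mp B_N^KR_K^\pm\qquad\text{on }\ca{F}.$$
The functions $R_K^\pm$ are bounded by $1$ and converge to $r_N^\pm$ at every $x\in V$. By dominated convergence, they converge strongly on $\ca{H}$. Lemma \ref{limit} shows that $r_N^\pm$ preserves $\dom(\Dirac)$, and that
$$\Dirac r_N^\pm+r_N^\mp\Dirac=r_N^\mp B_Nr_N^\pm.$$
The right side is bounded and norm-continuous in $t$, as are $r_N^\pm$, so the same statements hold on $\ca{E}$. The grading sends $r_N^\pm$ to $-r_N^\mp$, so the left side is the graded commutator $[\Dirac,r_N^\pm]$. Thus $r_N^\pm$ is Lipschitz.
\end{proof}

\begin{pro}\label{equivariance}
For $g\in U$, the unitaries $A_g$ and $L_g$ preserve $\dom(\Dirac)$. With $v=\kappa^{1/2}Jg\in U$,
$$\Dirac-A_g\Dirac A_g^{-1}=\tfrac12\hc(v),\qquad\Dirac-L_g\Dirac L_g^{-1}=\tfrac12\bigl(\hc(v)+ic(v)\bigr).$$
\end{pro}
\begin{proof}
First let $g\in U_\fin$. Then $A_g$ and $u_g$ preserve $\ca{F}$, and $\nabla_jA_g=A_g\nabla_j$ and $x_jA_g=A_g(x_j+g_j)$. By (\ref{Dirac}) and (\ref{Leibniz}),
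$$\Dirac A_g=A_g\Dirac+\tfrac12\hc(v)A_g,\qquad\Dirac u_g=u_g\Dirac+\tfrac i2c(v)u_g\qquad\text{on }\ca{F}.$$
For general $g$, apply Lemma \ref{limit} to these identities for $P_ng$, using the strong continuity of $A_g$ and $u_g$. Finally, $L_g=u_gA_g$, $A_g^{-1}=A_{-g}$ and $L_g^{-1}=L_{-g}$.
\end{proof}

\subsection{The index element and the Dirac element}

For a bundle $E$ on $\tM$ as in Section \ref{subsec finite}, put
$$\ca{E}_E:=L^2(\tM,W_E)\otimes\ca{E},\qquad\ca{D}_E:=D_E\otimes1+1\otimes\Dirac.$$
By Lemma \ref{finite}, Proposition \ref{key} and Fact \ref{BJ},
\begin{equation}\label{all E}
\text{$(\ca{E}_E,\ca{D}_E)$ is an unbounded Kasparov $(Cl_\tau(\tM;E)\otimes\SC(U),\scr{S})$-module.}
\end{equation}
Let $LT=\Gamma\times U$ act on $\SC(\ca{M})$ through the action of $\Gamma$ on $\tM$ and through $\alpha$. This action is continuous by Proposition \ref{actions}.

\begin{dfn-thm}\label{index and Dirac}
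$(1)$ Let $\Gamma^\tau$ act on the first factor of $\ca{E}_{\ca{L}_0}$, and let $U^\tau$ act on the second by $L$. Then $(\ca{E}_{\ca{L}_0},\ca{D}_{\ca{L}_0})$ is an unbounded $\tau$-twisted $LT$-equivariant Kasparov $(\SC(\ca{M}),\scr{S})$-module, the {\bf index element} $[\widetilde{\ca{D}}]$.

$(2)$ Let $\Gamma$ act on the first factor of $\ca{E}_{\bb{C}}$, and let $U$ act on the second by $A$. Then $(\ca{E}_{\bb{C}},\ca{D}_{\bb{C}})$ is an unbounded $LT$-equivariant Kasparov $(\SC(\ca{M}),\scr{S})$-module, the {\bf Dirac element} $[\widetilde{d_{\ca{M}}}]$.
\end{dfn-thm}
\begin{proof}
By (\ref{all E}) and Lemma \ref{unitaries}, both are Kasparov modules with continuous compatible actions. The action on the first factor commutes with $\ca{D}_E$. By Proposition \ref{equivariance}, the group preserves $\dom(\ca{D}_E)$, and a loop with $U$-component $g$ changes $\ca{D}_E$ by $1\otimes b$, where $b$ is linear in $g$ and $\|b\|\leq\|g\|_{1/2}$. This is (E1).

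By Lemma \ref{spectrum}, $1\otimes b$ preserves $\dom(\ca{D}_E)$, and $[\ca{D}_E,1\otimes b]=1\otimes[\Dirac,b]$ is bounded relative to $1\otimes\Dirac$. It is then bounded relative to $\ca{D}_E$, because $1\otimes\Dirac^2\leq\ca{D}_E^2$. The operators $\ca{D}_E(1+\lambda+\ca{D}_E^2)^{-1}$ map into $\dom(\ca{D}_E)$ with norm at most $1$ for the graph norm. This gives (E2).
\end{proof}

\subsection{The Clifford symbol element}

Consider the algebra
$$\ca{A}:=Cl_\tau(\tM;\ca{L}_0\oplus\bb{C})\otimes\SC(U)$$
as an algebra of $2\times2$ matrices. Both diagonal corners are $\SC(\ca{M})$, and the upper right corner is
$$\ca{N}:=C_0(\tM,W_{\ca{L}_0})\otimes\SC(U).$$
Thus $\ca{N}$ is a Hilbert $\SC(\ca{M})$-module with inner product $e^*e'$, and it has a left $\SC(\ca{M})$-action.

\begin{dfn-thm}\label{symbol}
Let $\Gamma^\tau$ act on the first factor of $\ca{N}$, and let $(g,z)\in U^\tau$ act on the second by $a\mapsto zu_g\alpha_g(a)$. Then $(\ca{N},0)$ is a $\tau$-twisted $LT$-equivariant Kasparov $(\SC(\ca{M}),\SC(\ca{M}))$-module, the {\bf Clifford symbol element} $[\widetilde{\sigma_{\ca{D}}^{Cl}}]$.
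\end{dfn-thm}
\begin{proof}
The formula defines a continuous action by (\ref{cocycle}) and Proposition \ref{actions}. It is compatible with both module structures and with the inner product, because $u_g$ is central and unitary. The upper left corner of $\ca{A}$ is the closed span of $\ca{N}\ca{N}^*$, so it acts on $\ca{N}$ by compact operators. With the zero operator, there is nothing else to check.
\end{proof}

\subsection{The index theorem}

\begin{thm}\label{main}
The index element $(\ca{E}_{\ca{L}_0},\ca{D}_{\ca{L}_0})$ is a Kasparov product of the Clifford symbol element $(\ca{N},0)$ and the Dirac element $(\ca{E}_{\bb{C}},\ca{D}_{\bb{C}})$.
\end{thm}
\begin{proof}
The algebra $\ca{A}$ acts on $\ca{E}_{\ca{L}_0\oplus\bb{C}}=\ca{E}_{\ca{L}_0}\oplus\ca{E}_{\bb{C}}$. The multiplication map
$$\ca{N}\otimes_{\SC(\ca{M})}\ca{E}_{\bb{C}}\to\ca{E}_{\ca{L}_0},\qquad e\otimes\xi\mapsto e\xi,$$
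is an isometric bimodule map. It is onto because $\SC(U)$ acts nondegenerately on $\ca{E}$. It clearly commutes with $\Gamma^\tau$. It also commutes with $U^\tau$, since for $a\in\SC(U)$ and $\xi\in\ca{E}$,
$$u_g\alpha_g(a)\,A_g\xi=u_gA_g(a\xi)=L_g(a\xi).$$

Under this isomorphism, $T_e$ is the action of the off-diagonal element $e\in\ca{A}$. Apply (\ref{all E}) and Fact \ref{BJ} to $E=\ca{L}_0\oplus\bb{C}$, for which $\ca{D}_E=\ca{D}_{\ca{L}_0}\oplus\ca{D}_{\bb{C}}$. The commutator $[\fra{b}(\ca{D}_E),e]$ is compact, and its upper right entry is
$$\fra{b}(\ca{D}_{\ca{L}_0})T_e-(-1)^{\deg e}T_e\fra{b}(\ca{D}_{\bb{C}}).$$
This is the condition of Definition \ref{dfn product}.
\end{proof}

Theorem \ref{intro thm} is now proved. Omitting $\tM$ and $\Gamma$ throughout gives the $U$-equivariant form of the theorem, which is the one stated in Section 5.4 of \cite{T1}.

\subsection{Comparison with the original construction}

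We finally check that these are the modules of \cite{T1}. Nothing above depends on this comparison. The factors on $\tM$ are the same by definition, so only $U$ matters. Our $C_N^K$ is written $C_{N+1}^K$ there.

$(1)$ The $L^2$-space of \cite{T1} is the inductive limit of the Lebesgue spaces $L^2(U_N)$ under tensoring with Gaussians. Division by $(2\pi)^{-N/2}e^{-|x|^2/4}$ identifies it with $L^2(\mu)$, and turns $\partial/\partial x_j$ into $\nabla_j$. The twisted left regular representation $\phi\mapsto u_g\phi(\cdot-g)$ becomes $L_g$. The action used for the Dirac element, $L_{g/2}R_{-g/2}$ in the notation of \cite{T1}, is the plain translation $\phi\mapsto\phi(\cdot-g)$, and becomes $A_g$.

$(2)$ The Fock space $S^*\otimes S$ of \cite{T1} carries the Clifford multiplications $c=(\gamma-i\gamma^*)/\sqrt2$ and $c^*=(\gamma^*-i\gamma)/\sqrt2$. The operators $\psi_j=\frac12(c^*(Je_j)-c(e_j))$ satisfy the canonical anticommutation relations and annihilate the vacuum, which is cyclic. This identifies $S^*\otimes S$ with $\Lambda$, and $c^*$ with $\hc$.

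$(3)$ The operator of \cite{T1} is $\frac1{\sqrt2}\sum_j\sqrt{k_j}\bigl(dR(e_j)\gamma(e_j)+i\,dL(e_j)\gamma^*(e_j)\bigr)$. In our picture, $dR(e_j)=\nabla_j+\frac i2\omega(e_j,x)$ and $dL(e_j)=-\nabla_j+\frac i2\omega(e_j,x)$. Substituting, and adding the terms $j=2k-1$ and $j=2k$, gives (\ref{Dirac}).

$(4)$ The flip $\scr{S}\otimes\ca{H}\cong\ca{H}\otimes\scr{S}$ turns $X$ into $t\epsilon$. The Clifford operator of \cite{T1} is the self-adjoint closure of the series $\sum_jk_j^{-l}x_j\hc(e_j)$, or of a tail of it, on finite energy vectors. Multiplication by $C_N^\infty(x)$ is a self-adjoint extension of the corresponding series, so the two coincide. Hence the representations of $\SC(U)$ agree. The actions $\alpha_g$ and $u_g\alpha_g$ agree with those of \cite{T1} for $g\in U_\fin$, and therefore for all $g\in U$ by continuity.

\begin{thebibliography}{GWY}

\bibitem[Ara]{Ara} A. Arai, A general class of infinite dimensional Dirac operators and path integral representation of their index, J. Funct. Anal. 105 (1992), 342--408.

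\bibitem[AS]{AS} M. F. Atiyah and I. M. Singer, The index of elliptic operators I, Ann. of Math. 87 (1968), 484--530.

\bibitem[BJ]{BJ} S. Baaj and P. Julg, Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens, C. R. Acad. Sci. Paris S\'er. I 296 (1983), 875--878.

\bibitem[Bog]{Bog} V. I. Bogachev, Gaussian Measures, Math. Surveys Monogr. 62, Amer. Math. Soc., 1998.

\bibitem[CS]{CS} A. Connes and G. Skandalis, The longitudinal index theorem for foliations, Publ. Res. Inst. Math. Sci. 20 (1984), 1139--1183.

\bibitem[FHT]{FHT} D. S. Freed, M. J. Hopkins and C. Teleman, Loop groups and twisted $K$-theory II, J. Amer. Math. Soc. 26 (2013), 595--644.

\bibitem[GWY]{GWY} S. Gong, J. Wu and G. Yu, The Novikov conjecture, the group of volume preserving diffeomorphisms and Hilbert-Hadamard spaces, Geom. Funct. Anal. 31 (2021), 206--267.

\bibitem[HK]{HK} N. Higson and G. Kasparov, $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space, Invent. Math. 144 (2001), 23--74.

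\bibitem[HKT]{HKT} N. Higson, G. Kasparov and J. Trout, A Bott periodicity theorem for infinite dimensional Euclidean space, Adv. Math. 135 (1998), 1--40.

\bibitem[HR]{HR} N. Higson and J. Roe, Analytic $K$-Homology, Oxford Univ. Press, 2000.

\bibitem[Kas]{Kas} G. Kasparov, Elliptic and transversally elliptic index theory from the viewpoint of $KK$-theory, J. Noncommut. Geom. 10 (2016), 1303--1378.

\bibitem[Kuc]{Kuc} D. Kucerovsky, The $KK$-product of unbounded modules, $K$-Theory 11 (1997), 17--34.

\bibitem[Shi]{Shi} I. Shigekawa, De Rham-Hodge-Kodaira's decomposition on an abstract Wiener space, J. Math. Kyoto Univ. 26 (1986), 191--202.

\bibitem[T1]{T1} D. Takata, An infinite-dimensional index theorem and the Higson-Kasparov-Trout algebra, Ann. $K$-Theory 7 (2022), 1--76; arXiv:1811.06811.

\bibitem[T2]{T2} D. Takata, Topological aspects of the equivariant index theory of infinite-dimensional $LT$-manifolds, arXiv:2007.08899.

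\bibitem[Wit]{Wit} E. Witten, Supersymmetry and Morse theory, J. Differential Geom. 17 (1982), 661--692.

\end{thebibliography}

\end{document}
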